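\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\M}{\mathcal M}
\newcommand{\gad}[1]{V\langle #1\rangle}

\title{Designing RNA Secondary Structures is Hard\\ in the Turner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The RNA design problem asks for a sequence of bases whose unique secondary structure of minimum free energy is a given target. In practice, free energy is computed in the Turner nearest-neighbor model. Condon (ICALP 2003) asked whether RNA design is tractable. Bonnet, Rz\k{a}\.zewski and Sikora proved NP-completeness for a variant in which the energy only counts base pairs and the input prescribes some of the bases, and they suggested that hardness extends to realistic energies.

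We prove that RNA design is NP-complete in the Turner model, with no prescribed bases. The energy function is fixed. The proof uses a short list of inequalities satisfied by the 1999 and 2004 parameter sets as implemented in the ViennaRNA package, and it works with or without the customary bound of 30 on the size of internal loops. The targets are pseudoknot-free and all their loops have bounded size. We also show that it is NP-hard to distinguish designable targets of length $N$ from targets that miss the minimum free energy of every sequence by $N^{1/5}$ kcal/mol.
\end{abstract}

\section{Introduction}\label{sec:intro}
An RNA molecule is a strand over the four bases $A,C,G,U$. Some of its bases pair up, and the set of pairs, called the secondary structure, largely determines what the molecule does. To build a molecule with a chosen function, one therefore looks for a sequence that adopts a chosen structure.

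\paragraph*{RNA folding.}
The structure adopted by a sequence is predicted by minimizing a free energy. The standard energy is that of the \emph{Turner model} \cite{Mathews99,Mathews04,NNDB}. It splits a structure into loops and gives each loop an energy derived from experiments. Consecutive pairs are rewarded, while hairpins, bulges and junctions are penalized. Without pseudoknots, a structure of minimum free energy (MFE) can be found in polynomial time \cite{Zuker81}. This is the computation performed by the ViennaRNA package \cite{Lorenz11}, on which much design software is built.

\paragraph*{RNA design.}
In \textsc{RNA Design}, introduced by Hofacker et al.\ \cite{Hofacker94}, the input is a structure and the task is to find a sequence having it as its unique MFE structure. Condon \cite{Condon03} raised the question of its complexity.

Most rigorous work replaces the Turner model by a simpler one. In the Watson-Crick model, where the energy just counts pairs, Hale\v{s} et al.\ \cite{Hales17} gave sufficient conditions for a design to exist. Boury, Bulteau and Ponty \cite{Boury24} solved the problem in linear time when all helices have at least three pairs; see \cite{Jogalekar26} for an extension. They also obtained a linear-time algorithm for targets with long helices in a model that counts stacked pairs \cite{Boury26}. On the negative side, Schnall-Levin et al.\ \cite{Schnall08} proved NP-hardness when the energy model is part of the input. The closest earlier result is due to Bonnet, Rz\k{a}\.zewski and Sikora \cite{BRS}. They proved that the problem is NP-complete in the Watson-Crick model if the input may prescribe the bases at some positions, and they suggested that the same holds for more realistic energies.

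These results do not transfer to the Turner model, in which the designable targets are quite different. For example, a junction of three helices with an unpaired base is common in real molecules, but it has no design in the Watson-Crick model \cite{Hales17}. In the Turner model, particular motifs have been proved undesignable by exhibiting rival structures \cite{Aguirre07,Zhou24}. To our knowledge, no hardness result was known there, even with prescribed bases.

\medskip
We prove that \textsc{RNA Design} is NP-complete in the Turner model, without prescribed bases.

\paragraph*{Ideas of the reduction.}
With no prescribed base, the target alone has to restrict the sequence. We use the fact that the energy of a hairpin grows with its size, whereas that of a multiloop does not. Our target is a binary tree whose leaves are large, expensive hairpins, called \emph{tokens}. A token cannot simply be opened, because a multiloop would then become a huge internal loop. It can, however, be replaced by any cheaper hairpin. A design must therefore offer no cheap hairpin anywhere. Moreover, we tune the tokens so that a stem pays for one token only if it is almost as strong as possible. These two facts force a long chain of stems to have essentially only $G$ on one strand and only $C$ on the other. The choice of the strand is one bit.

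We reduce from a 2-coloring problem, with one chain per vertex. Each stem carries a pattern of bulges, and two strands with the same pattern pair better than two strands with different patterns. Each chain begins with a \emph{wall}, whose two strands have the same patterns, so that opening it is costly. Behind the wall lie \emph{keys}, each having the patterns of a key in a neighboring chain. Two such keys can pair if their vertices have the same color. One pair of keys does not pay for two walls, but two pairs of keys pay for three.

The scheme in which a rival structure pays to open an arch and recovers the cost by rematching what lies below it comes from \cite{BRS}. Labeling pairs by $G$--$C$ and unpaired positions by $A$ is a standard device \cite{Hales17}. The patterns are arranged according to a greedy code against deletions, as in Schulman and Zuckerman \cite{SZ99}.

\paragraph*{Robustness of the reduction.}
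The proof depends on the parameters only through the conditions (T1)--(T6) below, so it covers a family of models. It applies whether or not large bulges and internal loops are forbidden. It also applies if a design is merely required to have the target among its MFE structures.

The result is a worst-case statement, and its constants are very large. Isolated pairs are allowed, as they are by default in ViennaRNA, and we use them. We do not treat the variants of the model that forbid isolated pairs or that add further terms, such as coaxial stacking.

\paragraph*{Organization.}
Section~\ref{sec:prelim} defines the model and the problem. Section~\ref{sec:hardness} proves NP-completeness. Section~\ref{sec:approx} shows that designing approximately is hard as well.

\section{Preliminaries}\label{sec:prelim}
We write $[n]$ for $\{1,\dots,n\}$. For a statement $\phi$, we write $\mathbf 1_\phi$ for $1$ if $\phi$ holds and $0$ otherwise.

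\paragraph*{Sequences and structures.}
A \emph{sequence} is a word over $\{A,C,G,U\}$. The bases that \emph{can pair} are $G$--$C$, $A$--$U$ and $G$--$U$, in either order. A \emph{structure} is a well-parenthesized word with additional dots, in which matching parentheses enclose at least three letters. We identify it with its set of \emph{pairs} of matching positions. It is \emph{compatible} with a sequence $w$ of the same length if the two bases of each of its pairs can pair.

\paragraph*{Loops.}
The \emph{children} of a pair are the outermost pairs that it encloses. A pair $(i,j)$ \emph{closes} a \emph{loop}, consisting of itself, its children, and the unpaired positions enclosed by it but by no child. The number of these positions is the \emph{size} of the loop.

A loop with no child is a \emph{hairpin}, and one with at least two children is a \emph{multiloop}. A loop with one child $(i',j')$ has two \emph{sides}, the positions strictly between $i$ and $i'$ and those strictly between $j'$ and $j$. It is a \emph{stack} if both sides are empty, a \emph{bulge} if exactly one is, and an \emph{internal loop} otherwise. The pairs and unpaired positions enclosed by no pair form the \emph{exterior loop}.

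Seen from inside, the pair $(i,j)$ reads $w[i]w[j]$ and has \emph{neighbors} $w[i+1],w[j-1]$. Seen from outside, it reads $w[j]w[i]$ and has neighbors $w[j+1],w[i-1]$. A loop sees its closing pair from inside and its other pairs from outside.

\begin{example}
The structure \texttt{.((.(...).(...).)).} has one stack, one multiloop and two hairpins. Deleting the pair of the first hairpin turns the multiloop into an internal loop with sides of lengths $7$ and $1$.
\end{example}

\paragraph*{Energy.}
The energy $E(P)$ of a structure $P$ compatible with $w$ is the sum of the energies of its loops. These are multiples of $0.01$ (in kcal/mol), depend only on the bases of the loop and the neighbors of its pairs, and are computable in polynomial time. The model may forbid bulges and internal loops of size more than $30$, by giving them energy $+\infty$. All other loops have finite energy. A \emph{Turner model} is such an energy function whose finite values satisfy the following conditions.

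\begin{description}
\item[(T1) Stacks.] A stack of two $G$--$C$ pairs with both $G$'s on the same strand has energy $-s$, where $3.2\leq s\leq3.4$. The stack $5'GC3'/3'CG5'$ has energy at least $-3.5$. Every other stack has energy at least $-s+0.7j$, where $j$ is the number of its pairs that are not $G$--$C$.
\item[(T2) Bulges.] Every bulge has energy at least $-1$. A bulge of size at least $6$ has energy at least $B:=4.4$, with equality if its size is $6$ and both its pairs are $G$--$C$.
\item[(T3) Internal loops.] Every internal loop has energy at least $-6$. If its sides have lengths $p_1,p_2$ with $p_1+p_2\geq7$, its energy is the sum of the following terms.
\begin{itemize}
\item A nondecreasing function of $p_1+p_2$, whose value is at least $2$. Its value $I$ at $12$ is at most $2.8$.
\item An asymmetry term, which is $0$ if $p_1=p_2$ and is at least $\min\{3,\,0.48|p_1-p_2|\}$.
\item A mismatch term for each of the two pairs, which is at least $-1.2$. For a $G$--$C$ pair it is at most $0$, and it equals $0$ if both neighbors are $A$ or if a side has length $1$.
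\end{itemize}
\item[(T4) Hairpins.] A hairpin of size $p\geq7$ has energy $f(p)+\nu$. Here $f(p)=\gamma\ln p+O(1)$ for some $\gamma>0$, and $|f(p+1)-f(p)|\leq 1/2$ for $p\geq30$. The term $\nu$ depends only on the closing pair and its neighbors, and is at least $\nu(GC;A,A)-2$.
\item[(T5) Large loops.] A bulge or internal loop of size $p$ has energy at least $\gamma\ln p-O(1)$.
\item[(T6) Multiloops.] A multiloop has energy $a+\sum(b+\tau)$ and the exterior loop has energy $\sum\tau$, where the sums run over the pairs of the loop and $a,b$ are constants. The term $\tau$ depends only on the pair and its neighbors, as seen from the loop. It is at least $\max\{\tau(GC;A,A),\tau(CG;A,A)\}-1$.
\end{description}

These conditions can be read from the 1999 and 2004 tables \cite{Mathews99,Mathews04,NNDB} at $37^\circ$C, in the form in which ViennaRNA \cite{Lorenz11} evaluates them with its default treatment of dangling ends. There, $s=3.3$, and the two other stacks of $G$--$C$ pairs have energies $-3.4$ and $-2.4$. Stacks with $j=1$ and $j=2$ have energies at least $-2.5$ and $-1.4$. We have $I=2.7$ and $\gamma\approx1.08$. The asymmetry coefficient is about $0.5$ in 1999 and is $0.6$ in 2004. The only negative mismatch terms in (T3) are for $GA$, $AG$, $GG$ and $UU$. The term $\nu$ is at least $-2.9$, and is at most $-1.1$ for a $G$--$C$ pair with neighbors $A,A$. For such a pair, $\tau$ is within $1$ of its minimum. Finally, unpaired bases cost nothing in a multiloop.

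\paragraph*{Designs.}
A sequence $w$ is a \emph{design} for a structure $T$ if $T$ is compatible with $w$ and every other compatible structure has larger energy. For a fixed model, \textsc{RNA Design} asks whether a given structure has a design.

\paragraph*{Defective colorings.}
A \emph{defective coloring} of a graph is a coloring of its vertices with two colors in which every vertex has at most one neighbor of its own color. Deciding whether a graph of maximum degree at most $4$ has one is NP-complete \cite{CGJ97,CHS09}.

\section{Hardness of \textsc{RNA Design}}\label{sec:hardness}
We begin with the code that identifies the parts of the target. Put $\varepsilon:=1/1000$ and $q:=8^{1000}$.

\begin{lemma}\label{lem:code}
Let $\ell:=\lceil\log_2n\rceil+4$. In time polynomial in $n$, one can find $8n$ words in $[q]^\ell$ such that no two of them have a common subsequence of length at least $\varepsilon\ell$, even after one of the two is reversed.
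\end{lemma}
\begin{proof}
A word conflicts with at most $2\cdot4^\ell q^{\ell-\varepsilon\ell}=2^{1-\ell}q^\ell$ words: choose the direction, the two sets of positions, and the remaining letters. A greedy scan of $[q]^\ell$, which has polynomial size, thus selects at least $2^{\ell-1}\geq 8n$ words. \qed
\end{proof}

\begin{theorem}\label{thm:main}
In every Turner model, \textsc{RNA Design} is NP-complete. This holds even for targets in which all loops have bounded size and every multiloop has two children.
\end{theorem}

\begin{proof}
The folding recursions can be arranged to generate each structure exactly once \cite{Wuchty99}. They then give the minimum energy of a sequence and the number of structures attaining it in polynomial time. Hence the problem is in NP.

Let $\Gamma$ be a graph of maximum degree at most $4$ on the vertex set $[n]$. We may assume that it has no isolated vertex and, by adding disjoint edges, that $n$ is large. We build a structure $T$ that has a design if and only if $\Gamma$ has a defective coloring.

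The construction uses three constants, which are fixed in the following order and do not depend on $\Gamma$: a large even integer $r$, an integer $K_0$ much larger than $r$, and an integer $L$ specified below. Put $K:=(12qr+1)K_0$. In this section, $O(\cdot)$ hides constants depending on the model only, and not on $r,K_0,L$. The notation $o(\cdot)$ refers to $n\to\infty$.

\paragraph*{Link gadget.}
A \emph{type} is an element $c\in[12q]$. We also view a type as a pair consisting of a \emph{class} in $[12]$ and a \emph{symbol} in $[q]$. Define
\[
\mathcal C_c:=\{\,jK_0,\ K-jK_0\ :\ (c-1)r/2<j\leq cr/2\,\}.
\]
These sets are pairwise disjoint. Each consists of $r$ multiples of $K_0$ in $[K_0,K-K_0]$ and is invariant under $i\mapsto K-i$.

The \emph{left domain} $\mathrm{Left}(c)$ consists of $K$ opening parentheses, with six dots inserted after the $i$-th one for every $i\in\mathcal C_c$. Each such group of six dots is a \emph{cut}. The \emph{right domain} $\mathrm{Right}(c)$ is defined in the same way with closing parentheses.

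A \emph{token} is a single pair enclosing $L$ dots. A \emph{spacer}, written $\square$, is a run of $\lceil L^{3/2}\rceil$ dots, or of $L^3$ dots if it is \emph{wide}. A \emph{link} has the form
\[
\mathrm{Left}(c)\ \square\ \langle\text{side part}\rangle\ \square\ \langle\text{inner part}\rangle\ \square\ \mathrm{Right}(c').
\]
Its \emph{stem} consists of the $K$ pairs between its two domains. If $c\neq c'$, the stem has $2r$ bulges of size $6$. If $c=c'$, it has $r$ internal loops with two sides of length $6$. Its other loops are stacks, and it closes a multiloop with two children. Unless stated otherwise, the side part is a token, called the \emph{token of the link}. A \emph{chain} is a series of links, each of which, after the first, is the inner part of the previous one. The inner part of the last link of a chain is a token.

Let $\sigma$ be a series of nested pairs linked by stacks, bulges and internal loops. We write $e(\sigma)$ for the total energy of these loops plus two \emph{end terms} $b+\tau$, one for the outermost pair seen from outside and one for the innermost pair seen from inside. The \emph{energy of a token} is the energy of its hairpin plus the term $b+\tau$ of its pair seen from outside.

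In a \emph{standard labeling} of a link, the parentheses of one domain are labeled $G$, those of the other are labeled $C$, the token is labeled $GA^LC$, and all dots are labeled $A$. Put
\begin{align*}
\theta&:=2b+\tau(GC;A,A)+\tau(CG;A,A), & g&:=2B+s-I\geq 9.2,\\
S&:=-s(K-1)+2r(B+s)+\theta .
\end{align*}
The stem $\sigma$ of a link with a standard labeling has $e(\sigma)=S-gr\mathbf 1_{c=c'}$, whichever domain is labeled $G$. Let $\Lambda$ be the energy of the token $GA^LC$ between two $A$'s. By (T4), we can choose $L$ so that
\begin{equation}\label{eq:tune}
\delta:=-(S+a+\Lambda)\in(0,1/2].
\end{equation}
Then $\Lambda=\gamma\ln L+O(1)=sK-O(r)$. In particular, $L$ and $\Lambda$ are large when $K_0$ is.

\paragraph*{Vertex gadget.}
With $\ell$ as in Lemma~\ref{lem:code}, put
\[
W_0:=n\ell,\qquad W:=13n^3\ell,\qquad h:=25n^3\ell .
\]
The gadget $\gad v$ of a vertex $v$ is a chain. Its first $W$ links form its \emph{wall}. They are followed, for each edge at $v$, by $h$ links forming the \emph{key} of that edge. The keys of the edges to smaller neighbors come first, in decreasing order of the neighbor. The keys of the edges to larger neighbors follow, in increasing order of the neighbor. The three spacers of the last link are wide.

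\paragraph*{Overall construction.}
The \emph{spine} is a chain of $nW_0$ links, divided into $n$ consecutive \emph{walls} of $W_0$ links. In the last link of the $v$-th spine wall, the side part is $\gad v$ instead of a token, and the three spacers are wide. The target $T$ is the spine with one dot added at each end. The gadgets $\gad1,\dots,\gad n$ thus appear from left to right.

It remains to choose the types. The left domains of a wall or key, listed from the outermost to the innermost, form a \emph{track}, and so do its right domains. Each track receives a class and a word from Lemma~\ref{lem:code}, called its \emph{codeword}. All its domains have that class, and their symbols spell the codeword repeatedly. Properly color the edges of $\Gamma$ with the colors $1,\dots,7$, which can be done greedily.
\begin{itemize}
\item The two tracks of a wall share a codeword and a class. The class is $10$ for the walls of vertex gadgets, and alternates between $11$ and $12$ along the spine.
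\item For an edge $xy$ with $x<y$, the right track of its key in $\gad x$ and the left track of its key in $\gad y$ share a codeword. Their class is the color of $xy$. We call them the \emph{tracks of $xy$}.
\item Every other track of a key has class $8$ if it is a left track, and class $9$ if it is a right track.
\end{itemize}
No other two tracks share a codeword. As $\Gamma$ has at most $2n$ edges, $8n$ codewords suffice. Two consequences will be used.
\begin{description}
\item[(P1)] The two domains of a wall link have the same type. In a vertex gadget, a key domain has a different class from every domain on the opposite (left or right) side.
\item[(P2)] The $v$-th spine wall, the next spine wall, and the wall of $\gad v$ have three different classes.
\end{description}
The structure $T$ can be built in polynomial time. Its length is at most a constant times $n^4\log n$, and its loops are as claimed in the theorem.

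\paragraph*{If $\Gamma$ has no defective coloring, then $T$ has no design.}
Let $w$ be any sequence compatible with $T$. We show that $T$ is not an MFE structure of $w$. Call a vertex gadget \emph{stable} if $E(T)$ cannot be lowered by changing only pairs inside the multiloop closed by its first link, including those nested deeper. If some gadget is not stable we are done, so we study stable gadgets.

For a link $\lambda$ of a vertex gadget, with stem $\sigma$, put
\[
U(\lambda):=e(\sigma)+a+(\text{energy of the token of }\lambda).
\]
If we delete $\sigma$ and this token, the inner part of $\lambda$ takes the place of $\lambda$ in the surrounding multiloop. By (T6), the energy changes by exactly $-U(\lambda)$. By (T4) and (T6), every token has energy between $\Lambda-3$ and $\Lambda+O(1)$, and the two end terms of a stem sum to at least $\theta-2$.

\begin{lemma}\label{lem:oneside}
Let $\lambda$ be a link of a stable gadget, other than the first. Then all $G$--$C$ pairs of its stem have their $G$ in the same domain.
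\end{lemma}
\begin{proof}
We first show that no two bases of one domain of $\lambda$ at distance at least $4$ can pair. Suppose that two such bases can. Delete the stem of $\lambda$, its token, and the token of the previous link, and pair these two bases. The previous link still closes a multiloop, whose children are the new pair and the inner part of $\lambda$. The deleted stem has energy at least $-3.5K-O(r)$, and the new hairpin has energy $O(\log K)$. So the energy changes by at most $3.5K-2\Lambda+O(r+\log K)$. This is negative because $\Lambda\geq3.2K-O(r)$, which contradicts stability.

Now suppose that two $G$--$C$ pairs of the stem have opposite orientations. Then each domain contains both a $G$ and a $C$. Take a pair of the stem at distance at least $4$ from these two pairs in both domains. Neither of its bases can pair with $G$ or with $C$, so both are $A$. This is impossible. \qed
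\end{proof}

A \emph{defect} of a link is a pair of its stem that is not $G$--$C$.

\begin{lemma}\label{lem:defects}
In a stable gadget, every wall link $\lambda$ other than the first has $U(\lambda)\geq-5.5-(g+2.4)r$, and every key link $\lambda$ has $U(\lambda)\geq-5.5$. A key link has at most $7$ defects, and at most $4$ among any ten consecutive pairs of its stem.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:oneside}, the stack $5'GC3'/3'CG5'$ does not occur. Let $x$ be the number of incidences between defects and stacks. We compare $w$ with a standard labeling. By (T1), the stacks have a total energy that is higher by at least $0.7x$. The token and the end terms save at most $5$. A bulge saves nothing, by (T2), and an internal loop saves at most $2.4$, by (T3). With \eqref{eq:tune}, this gives the bound for wall links, and
\[
U(\lambda)\geq-\delta-5+0.7x
\]
for key links. Stability implies $U(\lambda)\leq0$, so a key link has $x\leq7$.

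Every pair of the stem lies in a stack, so there are at most $7$ defects. Among ten consecutive pairs, all but at most two lie in two stacks, because cuts are far from each other and from the ends. If $j$ of these ten are defects, then $2j-2\leq x\leq7$, so $j\leq4$. \qed
\end{proof}

Each key link of a stable gadget thus has a \emph{$G$-domain} and a \emph{$C$-domain}, named after the base they contribute to the pairs that are not defects.

\begin{lemma}\label{lem:cross}
Consider a $G$-domain and a $C$-domain, of types $c$ and $c'$, belonging to two different key links of stable gadgets. They can be joined by a series $\sigma$ of nested pairs, linked by loops of size at most $28$, with $e(\sigma)\leq S-gr\mathbf 1_{c=c'}+O(1)$.
\end{lemma}
\begin{proof}
Number the $K$ paired positions of the earlier domain from the left, and those of the later domain from the right. Pair the two positions numbered $i$, unless one of them belongs to a defect. By Lemma~\ref{lem:defects}, at most $14$ indices are skipped, and at most $8$ of them are consecutive. Each loop therefore contains at most $16$ skipped positions and at most two cuts. So it has size at most $28$ and energy $O(1)$.

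Every loop without a skipped position is a stack of energy $-s$, a bulge of energy $B$, or, if $c=c'$, an internal loop of energy at most $I$. Hence $e(\sigma)$ exceeds the value for a standard labeling by at most $O(1)$. \qed
\end{proof}

\begin{lemma}\label{lem:color}
In a stable gadget, either all left key domains are $G$-domains or all are $C$-domains.
\end{lemma}
\begin{proof}
Otherwise, two consecutive key links $\lambda,\lambda'$ disagree. Delete their stems and their tokens, which costs at most $11$. Delete also the token of the link preceding $\lambda$, which saves at least $\Lambda-3$. Join the left domains of $\lambda$ and $\lambda'$ as in Lemma~\ref{lem:cross}. The new pairs replace that token as a child of its multiloop.

The link $\lambda$ is not the last one, so its spacers are not wide. The new pairs thus close a hairpin of size at most $3L^{3/2}$, whose energy is at most $1.5\Lambda+O(1)$. By \eqref{eq:tune}, the total change is at most $-\Lambda+S+1.5\Lambda+O(1)=-0.5\Lambda+O(1)<0$, contradicting stability. \qed
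\end{proof}

We color a vertex with a stable gadget by $G$ or $C$, according to Lemma~\ref{lem:color}.

\begin{lemma}\label{lem:path}
Let $u,u'$ be two neighbors of $v$. If $\gad u$, $\gad v$ and $\gad{u'}$ are stable and the three vertices have the same color, then some compatible structure has energy at most $E(T)-h$.
\end{lemma}
\begin{proof}
Delete all pairs of $T$, except those in the $n-3$ other vertex gadgets. Then do the following for each of the edges $uv$ and $u'v$. Write the edge as $xy$ with $x<y$. Let $Y_1,\dots,Y_h$ be its track in $\gad x$ and $X_1,\dots,X_h$ its track in $\gad y$, and let $t_i$ be the token following $X_i$. They occur in the order
\[
Y_h\ \cdots\ Y_3\ Y_2\ Y_1\quad\cdots\quad X_1\ t_1\ X_2\ t_2\ X_3\ t_3\ \cdots\ t_{h-1}\ X_h .
\]
The domains $X_i$ and $Y_i$ have the same type. Since $x$ and $y$ have the same color, one is a $G$-domain and the other is a $C$-domain. For $3\leq i\leq h$, join them by a series $\sigma_i$ from Lemma~\ref{lem:cross}, and restore the tokens $t_1,\dots,t_{h-1}$. For $i\geq4$, the series $\sigma_i$ closes a multiloop formed with $\sigma_{i-1}$ and $t_{i-1}$. The series $\sigma_3$ also closes a multiloop, since $t_1$ and $t_2$ are among its children.

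No two pairs cross. Each remaining gadget occupies an interval containing no end of a new pair. If $v$ lies between $u$ and $u'$, the pairs added for the two edges lie in disjoint intervals. Otherwise, the order of the keys in $\gad v$ makes the pairs for the farther neighbor enclose those for the nearer one.

For $i\geq4$, the series $\sigma_i$, the constant $a$ of its multiloop and the token $t_{i-1}$ together contribute at most
\[
S-gr+a+\Lambda+O(1)=-gr+O(1).
\]
The three deleted gadgets have $3W=1.56h$ wall links and at most $12h$ key links. Lemma~\ref{lem:defects} bounds the cost of deleting all of these except the three first links. All other changes concern $O(nW_0)=o(h)$ stems, tokens and terms of multiloops, each of which has energy bounded independently of $n$. So the energy changes by at most
\[
h\bigl(-2gr+1.56(g+2.4)r+O(1)\bigr)+o(h)\ \leq\ h\bigl(-0.3r+O(1)\bigr)+o(h),
\]
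where we used $g\geq9.2$. We fix $r$ so large that this is at most $-2h+o(h)$, which is at most $-h$ for large $n$. \qed
\end{proof}

If all gadgets are stable, we obtain a 2-coloring of $\Gamma$. It is not a defective coloring, so Lemma~\ref{lem:path} applies. In every case, $T$ is not an MFE structure of $w$.

\paragraph*{If $\Gamma$ has a defective coloring, then $T$ has a design.}
Take a defective coloring with the colors $G$ and $C$. Let $w$ give a standard labeling to every link. The left domains of $\gad v$ are labeled by the color of $v$, and those of the spine by $G$. Every token is labeled $GA^LC$ and every dot is labeled $A$. Since $w$ contains no $U$, only $G$--$C$ pairs can form.

Two consecutive domains have different labels only at an end of a vertex gadget or at the innermost link of a chain. Hence:
\begin{description}
\item[(P3)] Between any $G$-domain and any $C$-domain there is a wide spacer.
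\end{description}

Let $P$ be a compatible structure with $E(P)\leq E(T)$. We must show that $P=T$. Call a stack, bulge or internal loop of $P$ \emph{short} if it contains neither a spacer nor the $L$ dots of a token, and \emph{long} otherwise. A \emph{stem of $P$} is a maximal series of pairs linked by short loops. A stem either joins a $G$-domain to a $C$-domain, or is a single pair using a base of a token. It closes a multiloop, a hairpin or a long loop.

\begin{lemma}\label{lem:stem}
Let $\sigma$ be a stem with $K-D$ pairs joining two domains of types $c$ and $c'$. If $D<K_0/2$, then $e(\sigma)\geq S-gr\mathbf 1_{c=c'}+0.2D$. Otherwise $e(\sigma)\geq S+1$.
\end{lemma}
\begin{proof}
Call a $G$ or $C$ of the two domains \emph{unused} if it is not in $\sigma$. There are $2D$ unused bases. Each lies in a loop of $\sigma$ or beyond one of its two ends. We have
\begin{equation}\label{eq:stem}
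e(\sigma)=-s(K-1)+sD+\sum_{\mathcal L}\bigl(E(\mathcal L)+s\bigr)+(\text{end terms}),
\end{equation}
where $\mathcal L$ runs over the bulges and internal loops of $\sigma$. An end with no unused base beyond it has two neighbors $A$. So by (T6), the end terms sum to at least $\theta-1.5u_0$, where $u_0$ counts the unused bases beyond the ends.

Let $\mathcal L$ contain $u$ unused bases. We claim the following.
\begin{enumerate}
\item[(i)] $E(\mathcal L)+s\geq-1.5u$.
\item[(ii)] If $\mathcal L$ contains exactly one cut, then $E(\mathcal L)\geq B-1.5u$.
\item[(iii)] If $\mathcal L$ contains exactly one cut on each side, then $E(\mathcal L)\geq I-1.5u$.
\end{enumerate}
For a bulge, (i) and (ii) follow from (T2). Let $\mathcal L$ be an internal loop, and apply (T3).

For (i), the bound $-6$ suffices if $u\geq2$. If $u\leq1$, the loop contains a cut and has size at least $7$, so its energy is at least $2-2.4$.

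For (ii), we have $u\geq1$, and the sides differ in length by at least $6-u$. If $u=1$, one side has length $1$, so $E(\mathcal L)\geq2+2.4=B$. For $u=2$, $u=3$ and $u\geq4$, the energy is at least $1.52$, $1.04$ and $-0.4$, respectively. Each of these is at least $B-1.5u$.

For (iii), a mismatch term can be negative only if one of its neighbors is an unused base, and the two mismatch terms have no common neighbor. So $E(\mathcal L)\geq I-1.2u$. This proves the claim.

By \eqref{eq:stem} and (i), $e(\sigma)\geq S-2r(B+s)+(s-3)D$. If $D\geq K_0/2$, this is at least $S+1$, as $K_0$ is much larger than $r$.

Suppose $D<K_0/2$. Then each of the $2r$ cuts lies in a loop of $\sigma$, and no side of a loop contains two cuts. Measure the positions of the cuts from the outer ends of the two domains, counting only $G$'s and $C$'s. Two cuts in the same loop have positions differing by at most $D$. Both positions are multiples of $K_0$, so they are equal, and $c=c'$. Hence at most $r\mathbf 1_{c=c'}$ loops contain two cuts. Since $I+s=2(B+s)-g$, equation \eqref{eq:stem} and the claim give $e(\sigma)\geq S-gr\mathbf 1_{c=c'}+(s-3)D$. \qed
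\end{proof}

Call a stem of $P$ \emph{full} if it joins two domains, has $D<K_0/2$, and closes a multiloop. A domain lies in at most one full stem. The full stems therefore define a noncrossing matching $\M$ on the domains, whose edges join $G$-domains to $C$-domains. An edge is \emph{typed} if its two domains have the same type. Let $m(\M)$ be the number of typed edges. The matching $\M_T$ defined by $T$ is perfect, and by (P1), $m(\M_T)$ is the number of wall links.

\begin{lemma}\label{lem:energy}
We have
\[
E(P)-E(T)\ \geq\ \delta\,\bigl(|\M_T|-|\M|\bigr)+gr\,\bigl(m(\M_T)-m(\M)\bigr).
\]
If equality holds, then every stem of $P$ is a token of $T$ or a full stem with $D=0$.
\end{lemma}
\begin{proof}
For a hairpin or a long loop $\mathcal L$, let $E'(\mathcal L)=E(\mathcal L)+O(1)$ be its energy minus the terms $b+\tau$ of its pairs, seen from $\mathcal L$. For a stem $\sigma$ closing a loop $\mathcal L$, define
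\[
\rho(\sigma):=
\begin{cases}
e(\sigma)+a+\Lambda&\text{if $\mathcal L$ is a multiloop,}\\
e(\sigma)+E'(\mathcal L)-\Lambda&\text{if $\mathcal L$ is a hairpin,}\\
e(\sigma)+E'(\mathcal L)&\text{if $\mathcal L$ is a long loop.}
\end{cases}
\]
Suppose that $P$ has $n_H$ hairpins, $n_M$ multiloops, and $n_E$ pairs in its exterior loop. By (T6),
\[
E(P)=\sum_\sigma\rho(\sigma)+\Lambda(n_H-n_M)-b\,n_E .
\]
For $T$, we have $n_H-n_M=n_E=1$. A token has $\rho=0$, and by \eqref{eq:tune} the stem of a link has $\rho=-\delta-gr\mathbf 1_{c=c'}$. Therefore
\[
E(T)=\Lambda-b-\delta|\M_T|-gr\,m(\M_T).
\]
This is negative for large $n$, so $P$ is not empty and $n_E\geq1$. The loops of $P$ other than the exterior loop form a forest with $n_E$ roots and $n_H$ leaves, and multiloops have at least two children. So $n_H-n_M\geq n_E$, and
\[
E(P)\geq\Lambda-b+\sum_\sigma\rho(\sigma).
\]
By Lemma~\ref{lem:stem}, a full stem has $\rho\geq-\delta-gr\mathbf 1_{c=c'}+0.2D$. It remains to show that $\rho(\sigma)>0$ for every stem $\sigma$ that is neither full nor a token of $T$.

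Suppose first that $\sigma$ joins two domains. Then $e(\sigma)\geq-\Lambda-O(r)$ by Lemma~\ref{lem:stem}.
\begin{itemize}
\item If $\sigma$ closes a multiloop, then $D\geq K_0/2$, so $\rho(\sigma)\geq1-\delta>0$.
\item If $\sigma$ closes a hairpin, this hairpin contains a wide spacer by (P3). Its energy is at least $3\Lambda-O(1)$, so $\rho(\sigma)\geq\Lambda-O(r)$.
\item If $\sigma$ closes a long loop, this loop contains a spacer. By (T5), its energy is at least $1.5\Lambda-O(1)$, so $\rho(\sigma)\geq0.5\Lambda-O(r)$.
\end{itemize}
Suppose now that $\sigma$ is a single pair using a base of a token. Then $e(\sigma)=O(1)$. If $\sigma$ closes a multiloop, or a long loop (whose size is at least $L$), then $\rho(\sigma)\geq\Lambda-O(1)$. If it closes a hairpin, this hairpin contains a spacer, because $\sigma$ is not a token of $T$. So $\rho(\sigma)\geq0.5\Lambda-O(1)$. All these bounds are positive. \qed
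\end{proof}

The last lemma is purely combinatorial. It is the only place where we use that the coloring is defective.

\begin{lemma}\label{lem:matching}
We have $m(\M)\leq m(\M_T)$. If equality holds and $\M$ is perfect, then $\M=\M_T$.
\end{lemma}
\begin{proof}
An \emph{own edge} of a wall is an edge of $\M$ between its two tracks. The own edges of a wall are nested. A wall is \emph{closed} if it has an own edge, and \emph{open} otherwise. In a closed wall, the domains lying between the outermost and the innermost own edge, including the ends of these edges, are \emph{covered}. All other wall domains are \emph{exposed}, and so are the key domains of the gadgets with an open wall.

A covered domain can only be matched to a covered domain of the same wall. A key domain in a gadget with a closed wall is enclosed by an own edge. It can only be matched to a domain on the opposite side of that gadget, and such an edge is not typed, by (P1). Every typed edge thus joins two covered domains or two exposed domains. Let $\xi$ be the number of exposed wall domains, and let $m'$ be the number of typed edges between exposed domains. There are $2m(\M_T)$ wall domains in all, so
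\begin{equation}\label{eq:count}
m(\M)\leq m(\M_T)-\xi/2+m'.
\end{equation}

Suppose that $k$ walls of vertex gadgets and $k_0$ spine walls are open. Then $\xi\geq2Wk+2W_0k_0$. We bound $m'$ by splitting its edges into two kinds.

First consider those whose two domains lie in tracks with the same codeword. The two tracks are distinct, since they have different labels. They do not form a wall, since the ends of an own edge are covered. So they are the tracks of an edge $xy$ of $\Gamma$, and the walls of $\gad x$ and $\gad y$ are both open. One track is a right track and the other is a left track, and their labels differ, so $x$ and $y$ have the same color. The monochromatic edges of $\Gamma$ form a matching. Hence there are at most $k/2$ such edges $xy$, and they account for at most $hk/2$ edges of $\M$.

Now consider those between tracks with different codewords. Divide every track into \emph{frames} of $\ell$ consecutive domains, each spelling its codeword once. In each of the $4n$ wall tracks, the exposed domains form a prefix and a suffix. A gadget has at most $8h$ key domains. So the number $F$ of frames containing an exposed domain satisfies
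\[
F\ell\leq\xi+8n\ell+8hk .
\]
Make two of these frames adjacent if an edge under consideration joins them. Frames are disjoint intervals in the order of the domains, and $\M$ is noncrossing. So this graph is outerplanar and has at most $2F$ edges. The edges of $\M$ between two given frames are nested. The typed ones give a common subsequence of one codeword with the other or with its reverse, so there are fewer than $\varepsilon\ell$ of them, by Lemma~\ref{lem:code}. Altogether,
\[
m'\leq hk/2+2\varepsilon(\xi+8n\ell+8hk).
\]
Substituting this in \eqref{eq:count} gives
\begin{align*}
m(\M)-m(\M_T)&\leq-0.498\,\xi+0.516\,hk+0.016\,n\ell\\
&\leq-(0.996W-0.516h)\,k-0.996\,W_0k_0+0.016\,n\ell\\
&=-0.048\,n^3\ell k-0.996\,n\ell k_0+0.016\,n\ell .
\end{align*}
This is negative if some wall is open.

Assume therefore that all walls are closed. Then all exposed domains are wall domains. An edge between two of them is not an own edge, so it joins two different walls. It crosses no own edge, so these two walls belong to one of the triples in (P2), and it is not typed. Thus $m'=0$, and \eqref{eq:count} gives $m(\M)\leq m(\M_T)$.

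If equality holds, every wall domain lies in an own edge. These edges are nested, so they are the edges of $\M_T$. If $\M$ is also perfect, the key domains of each gadget are matched among themselves, left domains to right domains. These edges are nested too, so $\M=\M_T$. \qed
\end{proof}

We have $E(P)\leq E(T)$, $|\M|\leq|\M_T|$ and $m(\M)\leq m(\M_T)$. Since $\delta>0$, Lemma~\ref{lem:energy} forces equality in all three and in the lemma itself. By Lemma~\ref{lem:matching}, $\M=\M_T$. So $P$ consists of the stems of all the links of $T$ and of some tokens of $T$. Each of these stems is full and thus closes a multiloop, so no token is missing. Hence $P=T$, and $w$ is a design for $T$. \qed
\end{proof}

\section{Inapproximability results}\label{sec:approx}
A common relaxation of \textsc{RNA Design} is to minimize the difference between the energy of the target and the minimum energy of the sequence. The same reduction shows that this is hard, even up to a polynomial additive error.

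\begin{theorem}\label{thm:gap}
In every Turner model, given a structure $T$ of length $N$, it is NP-hard to distinguish between the following two cases:
\begin{enumerate}
\item[(i)] $T$ has a design;
\item[(ii)] every sequence compatible with $T$ has a structure of energy at most $E(T)-N^{1/5}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma_0$ be a graph of maximum degree at most $4$ without isolated vertices, with a large number $n_0$ of vertices. Apply the reduction to the disjoint union $\Gamma$ of $t:=n_0^5$ copies of $\Gamma_0$, numbering the vertices of each copy consecutively. Then $t=n^{5/6}$, and $N$ is at most a constant times $n^4\log n$. So $N^{1/5}=o(t)$. If $\Gamma_0$ has a defective coloring, so does $\Gamma$, and (i) holds.

Assume that $\Gamma_0$ has none, and let $w$ be compatible with $T$. Suppose first that at least $t/2$ copies contain a gadget that is not stable. Each such gadget allows an improvement by at least $0.01$. Improvements in different gadgets change different loops, so together they lower the energy by at least $t/200$.

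Otherwise, all gadgets are stable in at least $t/2$ copies. Each of these copies contains vertices $u,v,u'$ as in Lemma~\ref{lem:path}. Perform the construction of that lemma for one triple in each of these copies at once, keeping all the other vertex gadgets. The pairs added for different copies lie in disjoint intervals, so they do not cross. The links of each triple give a gain of at least $2h$. The spine is deleted only once, and the remaining changes still concern $O(nW_0)=o(h)$ terms in total. The energy thus drops by at least $th-o(h)$. In both cases, (ii) holds. \qed
\end{proof}

The minimum energy of a sequence can be computed in polynomial time, so we obtain the following.

\begin{corollary}
Fix a Turner model. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds, for every designable target of length $N$, a compatible sequence on which the energy of the target exceeds the minimum energy by less than $N^{1/5}$.
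\end{corollary}

\begin{thebibliography}{99}
\bibitem{Aguirre07} R.~Aguirre-Hern\'andez, H.~H. Hoos, and A.~Condon. Computational RNA secondary structure design: empirical complexity and improved methods. \emph{BMC Bioinformatics}, 8:34, 2007.
\bibitem{BRS} \'E.~Bonnet, P.~Rz\k{a}\.zewski, and F.~Sikora. Designing RNA secondary structures is hard. \emph{J. Comput. Biol.}, 27(3):302--316, 2020. arXiv:1710.11513.
\bibitem{Boury24} T.~Boury, L.~Bulteau, and Y.~Ponty. RNA inverse folding can be solved in linear time for structures without isolated stacks or base pairs. In \emph{WABI 2024}, LIPIcs 312, article 19.
\bibitem{Boury26} T.~Boury, L.~Bulteau, and Y.~Ponty. RNA inverse folding under stacked base pair maximization. In \emph{WABI 2026}, LIPIcs 390, article 12.
\bibitem{Condon03} A.~Condon. Problems on RNA secondary structure prediction and design. In \emph{ICALP 2003}, pages 22--32.
\bibitem{CHS09} R.~Corr\^ea, F.~Havet, and J.-S. Sereni. About a Brooks-type theorem for improper colouring. \emph{Australas. J. Combin.}, 43:219--230, 2009.
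\bibitem{CGJ97} L.~Cowen, W.~Goddard, and C.~E. Jesurum. Defective coloring revisited. \emph{J. Graph Theory}, 24(3):205--219, 1997.
\bibitem{Hales17} J.~Hale\v{s}, A.~H\'eliou, J.~Ma\v{n}uch, Y.~Ponty, and L.~Stacho. Combinatorial RNA design: designability and structure-approximating algorithm in Watson-Crick and Nussinov-Jacobson energy models. \emph{Algorithmica}, 79(3):835--856, 2017.
\bibitem{Hofacker94} I.~L. Hofacker, W.~Fontana, P.~F. Stadler, L.~S. Bonhoeffer, M.~Tacker, and P.~Schuster. Fast folding and comparison of RNA secondary structures. \emph{Monatsh. Chem.}, 125:167--188, 1994.
\bibitem{Jogalekar26} A.~S. Jogalekar. Designability of RNA targets with up to two length-2 helices. arXiv:2608.25194, 2026.
\bibitem{Lorenz11} R.~Lorenz, S.~H. Bernhart, C.~H\"oner zu Siederdissen, H.~Tafer, C.~Flamm, P.~F. Stadler, and I.~L. Hofacker. ViennaRNA Package 2.0. \emph{Algorithms Mol. Biol.}, 6:26, 2011.
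\bibitem{Mathews04} D.~H. Mathews, M.~D. Disney, J.~L. Childs, S.~J. Schroeder, M.~Zuker, and D.~H. Turner. Incorporating chemical modification constraints into a dynamic programming algorithm for prediction of RNA secondary structure. \emph{Proc. Natl. Acad. Sci. USA}, 101:7287--7292, 2004.
\bibitem{Mathews99} D.~H. Mathews, J.~Sabina, M.~Zuker, and D.~H. Turner. Expanded sequence dependence of thermodynamic parameters improves prediction of RNA secondary structure. \emph{J. Mol. Biol.}, 288:911--940, 1999.
\bibitem{Schnall08} M.~Schnall-Levin, L.~Chindelevitch, and B.~Berger. Inverting the Viterbi algorithm: an abstract framework for structure design. In \emph{ICML 2008}, pages 904--911.
\bibitem{SZ99} L.~J. Schulman and D.~Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. \emph{IEEE Trans. Inform. Theory}, 45(7):2552--2557, 1999.
\bibitem{NNDB} D.~H. Turner and D.~H. Mathews. NNDB: the nearest neighbor parameter database for predicting stability of nucleic acid secondary structure. \emph{Nucleic Acids Res.}, 38:D280--D282, 2010.
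\bibitem{Wuchty99} S.~Wuchty, W.~Fontana, I.~L. Hofacker, and P.~Schuster. Complete suboptimal folding of RNA and the stability of secondary structures. \emph{Biopolymers}, 49:145--165, 1999.
\bibitem{Zhou24} T.~Zhou, W.~Y. Tang, D.~H. Mathews, and L.~Huang. Undesignable RNA structure identification via rival structure generation and structure decomposition. In \emph{RECOMB 2024}.
\bibitem{Zuker81} M.~Zuker and P.~Stiegler. Optimal computer folding of large RNA sequences using thermodynamics and auxiliary information. \emph{Nucleic Acids Res.}, 9:133--148, 1981.
\end{thebibliography}

\end{document}
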